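\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pbar}{\overline{\mathbb{P}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\mdi}{\widehat{\mathrm{MDI}}}
\newcommand{\sig}{\mathrm{MDI}^{\circ}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{techlemma}{Technical Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{model}{Model}
\newtheorem{remark}{Remark}

\title{Signal, noise, and impurity-based variable importance\\ in fully grown forests}
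\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Mean Decrease Impurity (MDI) is usually computed from fully grown trees. Such trees fit the noise, so the importances contain the whole noise variance, and their meaning depends on which variables receive it. We determine this allocation for forests that maximize the CART criterion over $r$ randomly drawn split points per variable, for any finite $r$ and any \texttt{mtry}, with or without bootstrap. Asymptotically, the noise variance is divided equally among the continuous variables, and discrete variables receive none. The regression function is arbitrary, the inputs may be dependent, and the noise may be heteroscedastic. For independent inputs, the rest of the MDI lies between the first-order and the total Sobol indices. The same bounds hold for the MDI of Breiman's exhaustive-search trees with diverging depth and $o(n)$ leaves. Finally, for independent continuous inputs of which at least $\texttt{mtry}-1$ are pure noise, a fully grown forest with finite $r$ ranks every relevant variable above every irrelevant one, even if it acts only through interactions.

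\medskip
\noindent\emph{Index Terms} --- Random forests, Mean Decrease Impurity, Sobol indices, variable selection.

\medskip
\noindent 2020 Mathematics Subject Classification: 62G08, 62G20.
\end{abstract}

\section{Introduction}

Random forests \citep{Br01} are used to rank variables as well as to predict. The cheapest ranking is given by the Mean Decrease Impurity (MDI, or Gini importance), which credits each variable with the gains of the splits made along it. Two questions about it are basic. What does it estimate? Does it separate relevant variables from irrelevant ones?

\citet{Lo13} answered both questions for totally randomized population trees on categorical variables, and \citet{Su21} related their formula to Shapley values. For greedy trees built on data, \citet{Sc23} proved that, in an additive model with independent inputs, the MDI of a truncated tree estimates the variances of the additive components. He also pointed out two obstacles to a general theory. With interactions, two equally good trees can give different importances, and only sums over independent groups of variables were identified. Moreover, the importances of a fully grown tree add up to $\V[m(\bX)]+\sigma^2$, where $m$ is the regression function and $\sigma^2$ the noise variance. For this reason he advised against computing MDI from such trees, although deep trees are the default in standard software.

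Little is known about the destination of this extra $\sigma^2$. Experiments show that MDI favors variables with many values \citep{St07}. \citet{Li19} bound the importance of noise variables in terms of depth and leaf size. \citet{Ag23} show that, for a tree that does not depend on the outputs, the bias of a variable is proportional to its number of splits. \citet{Du26} prove that, for stumps fitted to pure noise, independent variables gain at the expense of correlated ones. \citet{So26} study population trees of finite depth in linear models. The result closest to ours is by \citet{LM26}. They find the limit of MDI for fully grown CART in an additive model with one continuous and one binary input, which are independent, under a condition ensuring that the root is split along the binary one. The continuous variable is then the only one left to absorb the noise. They also obtain equal expected importances when the inputs are exchangeable and independent of the output. We know of no result in which several continuous variables compete in the presence of a signal. Guarantees for variable selection, such as those of \citet{KT21} for stumps, rely on marginal effects.

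We prove that, for a fully grown forest with $d_c$ continuous inputs,
\[
\text{MDI of }X^{(j)}=\text{noiseless MDI of }X^{(j)}+\frac{\sigma^2}{d_c}\,\ind_{X^{(j)}\text{ is continuous}}+o(1).
\]
No structure or smoothness is required of $m$, and no independence or symmetry is required of the inputs. The forests we consider maximize the CART criterion over $r$ random split points for each eligible variable. This is the \texttt{nsplit} rule of the package \texttt{randomForestSRC} \citep{Is15}, and $r=1$ is a rank-based form of Extra-Trees \citep{Ge06}. The number $r$ may be as large as desired, but it is finite. For Breiman's exhaustive search, $r=\infty$, we prove bounds on each MDI that hold for every regression function, but the equal division of the noise remains open.

\paragraph{Agenda.} Section~\ref{sec:notation} defines the forests and their importances. Section~\ref{sec:main} states the main theorem, and Section~\ref{sec:add} gives the explicit limit in additive models. Section~\ref{sec:int} treats arbitrary interactions: we bracket MDI by Sobol indices and prove that it ranks the relevant variables first. Section~\ref{sec:dep} shows that one artificial variable suffices to remove the noise term, even for dependent inputs. All proofs are in Section~\ref{sec:proofs}.

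\section{Notation and definitions}
\label{sec:notation}

We observe $n$ independent copies $(\bX_i,Y_i)$ of $(\bX,Y)\in\mathbb{R}^d\times\mathbb{R}$, where $d$ is fixed and $\E[Y^2]<\infty$. Put
\[
m(\bX)=\E[Y|\bX],\qquad \varepsilon=Y-m(\bX),\qquad \sigma^2=\E[\varepsilon^2].
\]
Each input $X^{(j)}$ is either \emph{continuous} (its law has no atom) or \emph{discrete} (it takes finitely many values). The set $\cC$ of continuous inputs has cardinality $d_c\ge1$. A \emph{pure noise variable} is a continuous input that is independent of the vector formed by $Y$ and the other inputs.

\subsection{Tree construction and empirical MDI}

A tree is grown on the whole sample, on a bootstrap sample, or on a subsample drawn without replacement whose size tends to infinity. Let $w_i\ge1$ be the multiplicity of an observation that has been drawn. We identify a node with the set $A$ of distinct observations in it. We write $|A|$ for their number, $w(A)=\sum_{i\in A}w_i$ for their weight, and $W$ for the weight of the root. For a vector $f$ indexed by the observations, $\bar f_A$ is its weighted mean on $A$.

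A \emph{cut} of $A$ along $X^{(j)}$ is a partition of $A$ into two nonempty sets $A_L=\{i\in A:X_i^{(j)}\le z\}$ and $A_R=A\setminus A_L$. Set
\begin{equation}\label{eq:gain}
G_f=\frac{w(A_L)w(A_R)}{w(A)}\big(\bar f_{A_L}-\bar f_{A_R}\big)^2
=\Big(\frac1{w(A_L)}+\frac1{w(A_R)}\Big)\Big(\sum_{i\in A_L}w_i(f_i-\bar f_A)\Big)^2 .
\end{equation}
The \emph{gain} of the cut is $G_Y$, which is $w(A)$ times the CART criterion of \citet{BFOS}. Each node with $|A|>\texttt{nodesize}$ is split as follows.
\begin{enumerate}
\item Draw \texttt{mtry} variables, uniformly without replacement, among those that are not constant on $A$. Take them all if there are fewer.
\item For each of these variables, draw $r$ of its cuts, uniformly without replacement. Take them all if there are fewer. These cuts are the \emph{candidates}.
\item Use the candidate with the largest gain, breaking ties uniformly at random.
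\end{enumerate}
The choice $r=\infty$ is Breiman's rule. For finite $r$, the two rules agree on all nodes with at most $r+1$ observations. The tree is \emph{fully grown} if $\texttt{nodesize}=1$.

The MDI of $X^{(j)}$ is
\[
\mdi_j=\frac1W\sum_{\text{splits along }X^{(j)}}G_Y .
\]
We denote by $R_n$ the weighted mean squared error of the tree on its own training sample. It vanishes for a fully grown tree.

\subsection{Noiseless MDI}

Keeping the same tree, replace each $Y_i$ by $m(\bX_i)$ in the gains. This defines the \emph{noiseless MDI}
\[
\sig_j=\frac1W\sum_{\text{splits along }X^{(j)}}G_m .
\]
It is the part of the variance of the regression function that the splits along $X^{(j)}$ explain. It cannot be computed from the data, since $m$ is unknown.

\paragraph{Random forest.} A forest consists of $M=M_n\ge1$ trees, grown independently given the data. For a forest, $\mdi_j$, $\sig_j$ and $R_n$ denote averages over the trees. Throughout, $o(1)$ stands for a random variable that tends to zero in $L^1$ as $n\to\infty$.

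\section{Main theoretical result}
\label{sec:main}

\begin{model}\label{mod}
The law of $(X^{(1)},\dots,X^{(d)},Y)$ is absolutely continuous with respect to the product of its $d+1$ marginals, and $\V[Y|\bX]>0$ almost surely.
\end{model}

The first condition holds whenever the continuous inputs have a joint density and $Y$ either has a conditional density given $\bX$ or takes countably many values. These densities need not be bounded, positive or continuous. Binary classification with $0<\P[Y=1|\bX]<1$ is included, and there MDI is the Gini importance up to a factor $2$.

\begin{theorem}[Equal division of the noise]\label{thm:main}
Assume Model~\ref{mod}. Fix $r<\infty$, $\texttt{mtry}\in\{1,\dots,d\}$ and $\texttt{nodesize}\ge1$. For any number of trees,
\[
\mdi_j=
\begin{cases}
\sig_j+\dfrac{\sigma^2-R_n}{d_c}+o(1)&\text{if $X^{(j)}$ is continuous},\\[2mm]
\sig_j+o(1)&\text{if $X^{(j)}$ is discrete},
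\end{cases}
\]
and $\sum_{j=1}^d\sig_j=\V[m(\bX)]+o(1)$. In particular, in a fully grown tree or forest, each continuous variable receives the share $\sigma^2/d_c$ of the noise.
\end{theorem}

Overfitting therefore adds the same constant to the importances of all continuous variables. A variable that drives the mean, one that drives the variance, one that is strongly correlated with others and one that is pure noise are all inflated by the same amount. Differences between their importances are asymptotically free of noise, even for a single tree.

The theorem is suggested by a simple picture: noise is fitted in very small nodes, and in a very small cell all continuous inputs look alike. This picture hides two difficulties. First, greedy splits give no obvious reason for cells to shrink in every direction. Second, the data in a node are not an independent sample, since they are conditioned on all earlier choices. A preference for one variable, created by the signal near the root, could in principle be passed down to the leaves.

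The proof handles both in the same way. Along a random branch, the width of the node decreases, and the expected future gain of a variable, per observation, is a supermartingale. Hence both are almost constant at most scales. On the other hand, a variable without signal has a positive fraction of cuts with nearly zero gain, and when all rival candidates fall among these, a prescribed cut wins. So the next splits have a positive chance of halving any side that has not yet shrunk, and of erasing any preference between two variables. Neither can therefore persist. A counting argument shows that the greedy choices carry too little information to interfere with this reasoning.

\begin{remark}
A diagonal argument gives, for each law in Model~\ref{mod}, a sequence $r_n\to\infty$ along which Theorem~\ref{thm:main} still holds. Our proof does not cover $r=\infty$, because it uses both the randomness of the candidates and the bound on their number. It also gives no rate of convergence.
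\end{remark}

\section{Additive models}
\label{sec:add}

\begin{corollary}[Additive model]\label{cor:add}
Assume Model~\ref{mod}, with independent inputs and $m(\bX)=\sum_jm_j(X^{(j)})$. For a fully grown tree or forest with $r<\infty$,
\[
\mdi_j=\V[m_j(X^{(j)})]+\frac{\sigma^2}{d_c}\ind_{j\in\cC}+o(1).
\]
\end{corollary}

The limit depends neither on $r$, nor on \texttt{mtry}, nor on the resampling. It makes the bias observed by \citet{St07} exact: a discrete variable is eventually ranked below a pure noise variable if its effect has variance less than $\sigma^2/d_c$, and above it if this variance exceeds $\sigma^2/d_c$.

\citet{LM26} propose to add a small independent uniform jitter to the discrete inputs. In the model $Y=X+Z+\varepsilon$, with $Z$ binary and all three variances equal to one, they observe numerically that jittering moves the normalized importances from $(2/3,1/3)$ to $(1/2,1/2)$. Jittering preserves Model~\ref{mod}, so Corollary~\ref{cor:add} proves both limits for every finite $r$.

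\section{Models with interactions}
\label{sec:int}

Let the inputs be independent and let $m$ be arbitrary. For $J\subset\{1,\dots,d\}$, the unnormalized closed and total Sobol indices are
\[
\underline S(J)=\V\big[\E[m(\bX)|\bX^{(J)}]\big],\qquad
\overline S(J)=\V[m(\bX)]-\underline S(J^c).
\]
We write $\underline S_j$ and $\overline S_j$ when $J=\{j\}$. The first is the variance of the main effect of $X^{(j)}$. The second also counts all interactions involving $X^{(j)}$.

\begin{theorem}[Sobol bounds]\label{thm:sobol}
Assume that the inputs are independent, and fix any \texttt{mtry}.
\begin{itemize}
\item[$(i)$] Under the assumptions of Theorem~\ref{thm:main}, for every $J$,
\[
\underline S(J)-o(1)\le\sum_{j\in J}\sig_j\le\overline S(J)+o(1).
\]
\item[$(ii)$] Let $r=\infty$; Model~\ref{mod} is not assumed. Let $\texttt{nodesize}/W\to0$, and allow the trees to be truncated at a depth $k_n\to\infty$. Then, for every $j$,
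\[
\mdi_j\ge\underline S_j-o(1).
\]
If, in addition, the number of leaves of a tree divided by $W$ tends to zero in probability, then $\sum_{j\in J}\mdi_j\le\overline S(J)+o(1)$ for every $J$.
\end{itemize}
\end{theorem}

Thus each variable is credited with at least its main effect, and with at most its total effect. Statement $(i)$ says that the vector of noiseless importances approaches the core of the cooperative game $J\mapsto\underline S(J)$. Shapley effects obey the same bounds \citep{Ow14}, and permutation importance targets a multiple of the upper bound $\overline S_j$ when the inputs are independent \citep{Be22}.

This confines the ambiguity found by \citet{Sc23}. In his multiplicative model with $d=2$, two theoretical trees differ by $\alpha^2/16$, and our interval is $[\alpha^2/3,4\alpha^2/9]$. Both ends of the interval can be reached. For $m(\bX)=X^{(1)}X^{(2)}$ with independent fair bits, splitting along $X^{(1)}$ and then along $X^{(2)}$ gives the limits $1/16=\underline S_1$ and $1/8=\overline S_2$.

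Call $X^{(j)}$ \emph{relevant} if $m$ depends on it, that is, if $\overline S_j>0$. A relevant variable can have $\underline S_j=0$, as in parity functions. The next result shows that a forest detects it nonetheless.

\begin{theorem}[Variable selection]\label{thm:select}
Grant the assumptions of Theorem~\ref{thm:main}, with independent continuous inputs. Suppose that either
\begin{itemize}
\item[$(a)$] every relevant variable has $\underline S_j>0$, or
\item[$(b)$] at least $\texttt{mtry}-1$ inputs are pure noise variables, and $M_n\to\infty$.
\end{itemize}
Then, with probability tending to one, every relevant variable has a larger MDI than every irrelevant variable.
\end{theorem}

Condition $(b)$ puts no restriction on $m$. It can always be enforced by appending artificial inputs, and for $\texttt{mtry}=\lceil d/3\rceil$ it holds as soon as a third of the inputs are pure noise and $M_n\to\infty$. The idea that a variable escapes masking when it is drawn together with noise variables only is known for population trees; see \citet{So26} and the references there. For pure interactions a further argument is needed, because the first splits have no population gain.

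\section{Models with dependent inputs}
\label{sec:dep}

With dependent inputs, the division of the signal can vary widely from one tree to another \citep{Sc23}. The division of the noise does not, so it can be measured and subtracted.

\begin{corollary}[Shadow variable]\label{cor:shadow}
Grant the assumptions of Theorem~\ref{thm:main}, and suppose that $X^{(d)}$ is a pure noise variable. Then, for every $j$,
\[
\mdi_j-\ind_{j\in\cC}\,\mdi_d=\sig_j+o(1),\qquad d_c\,\mdi_d+R_n=\sigma^2+o(1).
\]
\end{corollary}

Since trees use only ranks, a randomly permuted copy of a continuous column can serve as $X^{(d)}$. Corollary~\ref{cor:shadow} supports the subtraction proposed by \citet{SZ08} and developed by \citet{Ne18}, which presumes that a real variable and its shadow absorb equal amounts of noise.

If $Y$ is nonconstant and independent of a nondegenerate Gaussian vector $\bX$, Theorem~\ref{thm:main} gives $\mdi_j\to\sigma^2/d$ for fully grown trees with $r<\infty$, whatever the correlations. The disadvantage of correlated variables that \citet{Du26} prove for stumps thus disappears in this limit, though it may well be large at practical sample sizes.

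\section{Proofs}
\label{sec:proofs}

\paragraph{Conventions.} By rank invariance, we take the continuous inputs uniform on $[0,1]$. Let $D$ be the total number of values of the discrete inputs. A branch contains at most $D$ splits along discrete inputs.

Convergence in $L^1$ passes to averages of identically distributed terms, so we consider one tree, except in Theorem~\ref{thm:select}. We condition on the resampling and write again $n$ for the number of distinct observations drawn. These are i.i.d., the weights are now deterministic, and we may assume
\begin{equation}\label{eq:w}
w_i\ge1,\qquad \sum_{i=1}^n w_i^4\le C_wn .
\end{equation}
Indeed, for the bootstrap \eqref{eq:w} has probability arbitrarily close to one when $C_w$ is large, and the conditional mean of every importance is at most $\E[Y^2]$, whatever the weights.

Let $\langle f,g\rangle=W^{-1}\sum_iw_if_ig_i$, with norm $\|\cdot\|$. For a square integrable function $g$ of $(\bX,Y)$, we have $\E\|g\|^2=\E[g^2]$, and $\|g\|^2\to\E[g^2]$ in $L^1$. To each split, attach the centered unit vector that is constant on each child and zero elsewhere. These vectors are orthonormal. If $\Pi_j$ is the projection on the span of those attached to $X^{(j)}$, then
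\[
\mdi_j=\|\Pi_jY\|^2,\qquad \sig_j=\|\Pi_jm\|^2 .
\]
This representation is due to \citet{KT24} and \citet{Ag23}. We write $\Pi_J=\sum_{j\in J}\Pi_j$.

Let $I$ be uniform on $\{1,\dots,n\}$ and independent of everything else, and set
\[
\xi_i=w_i^2\big(1+Y_i^2+\E[Y_i^2|\bX_i]\big).
\]
Since $w_I$ is independent of $(\bX_I,Y_I)$, the variables $\xi_I$ are uniformly integrable as $n$ varies. In particular, $\max_i\xi_i/n\to0$ in probability. Finally, let
\[
H_K=\Big\{\bx:\ \sup_y\P\big[y\le Y\le y+1/K\,\big|\,\bX=\bx\big]\le1-1/K\Big\}.
\]
Under Model~\ref{mod}, $\P[\bX\in H_K]\to1$ as $K\to\infty$.

We use three technical lemmas, proved at the end of the section.

\begin{techlemma}\label{tl:small}
Let the supremum range over all trees on the sample with at most $\alpha n$ splits, however they are chosen. Then
\[
\lim_{\alpha\to0}\limsup_{n\to\infty}\E\Big[\sup\|\Pi_jf\|^2\Big]=0
\]
in each of the following cases: $(i)$ $f=\varepsilon$; $(ii)$ $X^{(j)}$ is independent of the other inputs, and $f$ is a square integrable function of these other inputs.
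\end{techlemma}

\begin{techlemma}\label{tl:strong}
Condition on the inputs. Let $A=A_L\cup A_R$ be a fixed cut with $|A_L|,|A_R|\ge aN$ and $w(A)\le KN$, and suppose that at least $aN$ points of $A$ lie in $H_K$. Then $G_Y<\tau$ with conditional probability at most $C(a,K)(\sqrt\tau+N^{-1/2})$.
\end{techlemma}

\begin{techlemma}\label{tl:quiet}
For all $K,\tau,\delta>0$ there is $c\in(0,1/4)$ with the following property. Let $s\ge1/c$, and let $e_1,\dots,e_s$ be real numbers with $\sum e_i=0$, $\sum e_i^2\le Ks$ and $\max e_i^2\le cs$. Let $Z_t$ be their partial sums in a uniformly random order. With probability at least $1-\delta$, at least $cs$ indices $t\in\{1,\dots,s-1\}$ satisfy
\[
\Big(\frac1t+\frac1{s-t}\Big)Z_t^2<\tau .
\]
\end{techlemma}

Given $\tau$ and $c$, call a cut \emph{strong} if its gain is at least $\tau$. Call a continuous variable \emph{quiet} in a set $B$ if at least $c|B|$ of its cuts of $B$ have gain less than $\tau$. By \eqref{eq:gain} and $w_i\ge1$, Technical Lemma~\ref{tl:quiet} with $e_i=w_i(Y_i-\bar Y_B)$ bounds the probability that a variable in uniformly random order fails to be quiet.

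\subsection{Typical cells}

Until the end of the proof of Theorem~\ref{thm:main}, its assumptions are in force. For $N\ge\max(\texttt{nodesize},4r+4)$, let $\cP_N$ be the partition formed by the maximal nodes with at most $N$ observations. Let $A_N$ be its cell containing $I$. Given the data, the tree above $\cP_N$ and the cell $A_N$, the index $I$ is uniform in $A_N$, and the subtree at $A_N$ is grown with fresh randomness.

We always let $n\to\infty$ first and $N\to\infty$ second. Write
\[
\Pbar[\,\cdot\,]=\limsup_{N\to\infty}\limsup_{n\to\infty}\P[\,\cdot\,].
\]
An event is \emph{negligible} if its $\Pbar$ is zero. A random variable is negligible if the same iterated limit of its $L^1$ norm is zero.

The \emph{width} $\omega_j(A)\in[0,1]$ is the range of the values $X^{(j)}_i$, $i\in A$, if $j\in\cC$. If $X^{(j)}$ is discrete and takes $v$ values on $A$, we put $\omega_j(A)=2^{v-D}$. By compactness, every subsequence in $n$ has a further subsequence along which the array $(\omega_j(A_N))_{j,N}$ converges in law. \emph{We work along such a subsequence.} To show that a nonnegative sequence tends to zero, it is enough to show that its lower limit is zero along each of them.

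By uniform integrability, we can fix $\theta_N\to0$ with $\theta_N^{-1}\sup_n\E[\xi_I\ind_{\xi_I>\theta_NN}]\to0$. For an integer $K\ge1$, call a set $A$ \emph{$K$-regular} if at least half of its points lie in $H_K$ and
\[
N/K\le|A|\le N,\qquad \sum_{i\in A}\xi_i\le K|A|,\qquad \max_{i\in A}\xi_i\le\theta_NN .
\]

\begin{lemma}\label{lem:size}
There is $C_0=C_0(d,r,D)$ such that $\E|\cP_N|\le1+C_0n/N$. Moreover, $\Pbar[A_N\text{ is not $K$-regular}]\to0$ as $K\to\infty$.
\end{lemma}

\begin{proof}
At a node of size $s>N$, with probability at least $4^{-dr}$, all candidates along continuous variables have both sides of size at most $3s/4$. The split is then either of this kind or along a discrete variable. On one branch, at most $D+3$ such splits occur at nodes whose size lies in a given range $(u,2u]$. For $u\ge N$, the branch of $I$ thus contains on average at most $4^{dr}(D+3)$ nodes in this range. Each such node contains $I$ with probability at least $u/n$, so the tree contains on average at most $4^{dr}(D+3)n/u$ of them. Summing over $u=N,2N,4N,\dots$ proves the first claim.

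It follows that $\P[|A_N|<N/K]\le N\E|\cP_N|/(Kn)\le C_0/K+N/n$. The unweighted average of any vector $f$ over $A_N$ has expectation $\E[f_I]$, so Markov's inequality handles the conditions on $H_K$ and on $\sum\xi_i$. Lastly, $\P[\max_{A_N}\xi_i>\theta_NN]\le N\,\P[\xi_I>\theta_NN]$, which tends to zero uniformly in $n$.
\end{proof}

If $A$ is $K$-regular and $B\subset A$ has $|B|\ge|A|/2$, then $\bar Y_B^2\le2K$. Hence $e_i=w_i(Y_i-\bar Y_B)$ satisfies $e_i^2\le4K\xi_i$, and
\begin{equation}\label{eq:lind}
\sum_{i\in B}e_i^2\le8K^2|B|,\qquad \max_{i\in B}e_i^2\le8K^2\theta_N|B| .
\end{equation}
These bounds involve only weights and outputs. For large $N$, they allow us to apply Technical Lemma~\ref{tl:quiet} to $B$.

\paragraph{A locally independent law.} Let $\lambda$ be the product of the marginals of $(\bX,Y)$, and let $\varphi$ be the density of $(\bX,Y)$ with respect to $\lambda$. The grid of level $k$ divides each continuous coordinate into intervals of length $2^{-k}$ and each discrete coordinate into its values. Let $\varphi_k$ be the conditional expectation of $\varphi$ under $\lambda$, given the output and the grid cell. Then $\varphi_k\to\varphi$ in $L^1(\lambda)$. On $F=\{\varphi>(1+1/N)\varphi_k\}$ we have $\varphi\le(N+1)(\varphi-\varphi_k)$. We can therefore choose $k=k(N)\ge N$ such that $\P[(\bX,Y)\in F]\le N^{-2}$.

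\emph{Mark} the observations that fall in $F$, and let $P$ be the law of an observation together with its mark. Let $Q$ be obtained by normalizing the measure that has density $(1+1/N)\varphi_k$ on unmarked observations and $\varphi\ind_F$ on marked ones. This measure dominates $P$ and has mass at most $1+2/N$. Thus
\begin{equation}\label{eq:dom}
P^{\otimes n}\le e^{2n/N}Q^{\otimes n}.
\end{equation}

Call a continuous variable \emph{fine} in $A$ if $A$ has no marked point and all values of the variable on $A$ lie in one grid interval. Put $h_N=4^{-k(N)}$. The cell $A_N$ contains a marked point with probability at most $1/N$. A continuous coordinate of $\bX_I$ is within $h_N$ of a grid endpoint with negligible probability. Consequently, outside a negligible event,
\begin{equation}\label{eq:fine}
\text{every }j\in\cC\text{ with }\omega_j(A_N)<h_N\text{ is fine in }A_N .
\end{equation}

\paragraph{Codes.} Generate the randomness of the tree from a family $\Theta$ of independent variables, one at each vertex of the infinite binary tree. At a node, the ordered list of at most $dr$ candidates is a function of the corresponding variable and of the numbers of distinct values of the inputs in the node. Here a candidate is given by a variable and the rank of its cut.

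A \emph{code} of length $\ell$ is a word $\mathbf{c}\in\{1,\dots,dr\}^\ell$. It defines a partition $\cP^{\mathbf c}$ as follows. Visit the nodes of size larger than $N$ in breadth-first order, and split the $u$th one by candidate number $\mathbf c_u$, or by the last candidate if the list is shorter. Stop after $\ell$ splits, or when no such node is left. The partition $\cP^{\mathbf c}$ depends only on $\Theta$ and the inputs. If $|\cP_N|\le\ell+1$, then $\cP_N=\cP^{\mathbf c}$ for some code of length $\ell$.

\begin{lemma}\label{lem:shuffle}
Fix a code and let the sample have law $Q^{\otimes n}$. Condition on $\Theta$, on $\cP^{\mathbf c}$, and on all the data, except that for each cell $A$ and each variable fine in $A$ only the unordered set of its values on $A$ is revealed. Then the orderings of the cells by their fine variables are uniform and mutually independent.
\end{lemma}

\begin{proof}
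Let $X^{(j)}$ be fine in $A$, and permute its values among the points of $A$. This preserves $\lambda^{\otimes n}$. It preserves the density of $Q^{\otimes n}$, because these points are unmarked and stay in their grid cells. It also preserves $\cP^{\mathbf c}$. Indeed, by induction from the root, each ancestor of $A$ keeps the same sets of input values, hence the same threshold, and all points of $A$ stay on the same side of it. The conditional law is thus invariant under the product of these permutation groups.
\end{proof}

The next lemma passes from fixed codes to the greedy tree. Below, $U$ is an auxiliary random variable, independent of everything else.

\begin{lemma}\label{lem:transfer}
For every $\delta>0$ there is $\delta_0>0$ such that the following holds. Consider a property of cells, which may depend on $N$, on the data and on $U$. Suppose that, under one of the laws $P^{\otimes n}$ and $Q^{\otimes n}$, for all large $N$ and every code, there is a $\sigma$-field determining $\cP^{\mathbf c}$ given which the cells of $\cP^{\mathbf c}$ have the property independently, each with probability at most $\delta_0$. Then $\Pbar[A_N\text{ has the property}]\le\delta$.
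\end{lemma}

\begin{proof}
Let $\kappa=(C_0+1)/\delta$ and $\ell=\lfloor\kappa n/N\rfloor$. By Lemma~\ref{lem:size}, $\P[|\cP_N|>\ell+1]\le C_0/\kappa$. By \eqref{eq:dom} and a union bound over codes and sets of cells, the probability that some code of length $\ell$ has at least $n/(\kappa N)$ cells with the property is at most
\[
e^{2n/N}(dr)^{\ell}\,2^{\ell+1}\,\delta_0^{\,n/(\kappa N)} .
\]
This tends to zero as $n\to\infty$ if $\log(1/\delta_0)>2\kappa+\kappa^2\log(2dr)$. Outside these two events, the cells of $\cP_N$ with the property contain at most $n/\kappa$ points in all.
\end{proof}

We apply Lemma~\ref{lem:transfer} only to properties determined by $U$ and the data in the cell, and in two ways. Under $P$, we condition on $\Theta$, $U$ and the inputs, so that the outputs are independent. Under $Q$, we condition on $U$ and as in Lemma~\ref{lem:shuffle}. In both cases the required independence holds.

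\subsection{Cells shrink in every direction}

Let $\mathcal H_N(K)$ be the event that the branch of $I$ contains a node $B\subset A_N$ with $|B|\ge N/K$ such that, for some $j$,
\[
\omega_j(A_N)\ge h_N\qquad\text{and}\qquad\omega_j(B)\le\omega_j(A_N)/2 .
\]

\begin{lemma}\label{lem:halve}
For every $K$, the event $\mathcal H_N(K)$ is negligible.
\end{lemma}

\begin{proof}
Let $(\omega_{j,N})$ be the limit in law of the array of widths. Since $A_{\lfloor N/K\rfloor}\subset B$, the portmanteau theorem for closed sets gives
\[
\limsup_n\P[\mathcal H_N(K)]\le\sum_j\P\big[\omega_{j,N}\ge h_N,\ \omega_{j,\lfloor N/K\rfloor}\le\omega_{j,N}/2\big].
\]
The sequence $N\mapsto\omega_{j,N}$ is nondecreasing and bounded. If its limit is zero, the first condition always fails. If its limit is positive, the second fails for large $N$. Dominated convergence concludes.
\end{proof}

\begin{proposition}\label{prop:local}
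Outside a negligible event, every continuous variable is fine in $A_N$, and each discrete coordinate of $\bX_I$ equals the most frequent value of this coordinate in $A_N$.
\end{proposition}

\begin{proof}
Fix $a\in(0,1/4)$. In a cell $A$ of size $s$, call a continuous variable \emph{wide} if $\omega_j(A)\ge h_N$. Call a discrete variable wide if it has a cut with at least $as$ points on each side. We first show that the existence of a wide variable in $A_N$ is negligible.

If $A$ has wide variables, take the first one and define a \emph{test cut} along it. In the continuous case, use $U$ to draw it uniformly among the \emph{central} cuts, which are those with at least $s/4$ points on each side. In the discrete case, take the first cut with at least $as$ points on each side.

Let $\delta>0$. Choose $K$ with $\Pbar[A_N\text{ is not $K$-regular}]\le\delta$. By Technical Lemma~\ref{tl:strong} and Lemma~\ref{lem:transfer} under $P$, there is $\tau>0$ with
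\[
\Pbar[A_N\text{ is $K$-regular and has a test cut that is not strong}]\le\delta .
\]
By Lemma~\ref{lem:shuffle}, \eqref{eq:lind}, Technical Lemma~\ref{tl:quiet} and Lemma~\ref{lem:transfer} under $Q$, there is then $c>0$ with
\[
\Pbar[A_N\text{ is $K$-regular and has a fine variable that is not quiet}]\le\delta .
\]

Consider a $K$-regular cell $A=A_N$ that has a wide variable, satisfies \eqref{eq:fine}, and whose fine variables are quiet. Let $\pi(A)$ be the probability over $U$ that its test cut is strong, and put $\pi(A)=0$ for all other cells. For large $N$ and a constant $p=p(c,d,r,D)>0$, the following hold together with probability at least $p\,\pi(A)$ when $A$ is split:
\begin{itemize}
\item the first wide variable is drawn, and its first candidate is strong;
\item all candidates of wide continuous variables are central;
\item all candidates of the other continuous variables have gain less than $\tau$.
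\end{itemize}
The split is then either a central cut along a wide continuous variable, or a cut along a discrete variable. In the first case, one child has at most half the width of $A$. In the second case, both do, and the width of $A$ is at least $2^{-D}\ge h_N$. Either way, such a child with at least $s/4$ points exists, and it contains $I$ with probability at least $1/4$. Therefore
\[
\frac p4\,\E[\pi(A_N)]\le\P[\mathcal H_N(4K)] .
\]
By Lemma~\ref{lem:halve}, $\Pbar[A_N\text{ has a wide variable}]\le3\delta$, and $\delta$ is arbitrary.

With \eqref{eq:fine}, this proves the claim for continuous variables. If a discrete variable is not wide, fewer than $as$ points lie strictly on each side of its median. This median is then the most frequent value, and $I$ misses it with probability at most $2a$. Let $a\to0$.
\end{proof}

\subsection{Continuous variables become interchangeable}

For a set $B$ of observations, grow a tree on $B$. Let $|B|\gamma_j(B)$ be the expected total gain of its splits along $X^{(j)}$, the data being fixed. Then
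\begin{equation}\label{eq:gam}
0\le\gamma_j(B)\le\frac1{|B|}\sum_{i\in B}\xi_i .
\end{equation}
Fix distinct $j,j'\in\cC$ and set $\Phi=\gamma_j-\gamma_{j'}$. The number $\Phi(B)$ depends on the continuous inputs only through the orderings they induce on $B$. Exchanging the orderings of $X^{(j)}$ and $X^{(j')}$ changes its sign.

\begin{proposition}\label{prop:sym}
We have $\liminf_{N\to\infty}\liminf_{n\to\infty}\E|\Phi(A_N)|=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:gam}, $\E|\Phi(A_N)|\le\zeta+\E[\xi_I\ind_{|\Phi(A_N)|>\zeta}]$. By uniform integrability, it suffices to prove, for each $\zeta>0$, that
\begin{equation}\label{eq:goal}
\liminf_N\liminf_n\P\big[|\Phi(A_N)|>\zeta\big]=0 .
\end{equation}

\paragraph{Blocks of both signs.} Fix $\delta>0$, and take $\delta_0$ from Lemma~\ref{lem:transfer}. Choose $K$ with $\Pbar[A_N\text{ is not $K$-regular}]\le\delta$. Choose $\nu\ge2$ with $2^{1-\nu}\le\delta_0$, and put $a=1/(32\nu)$. Call a cell \emph{good} if it is $K$-regular and all continuous variables are fine in it. By Proposition~\ref{prop:local}, $\Pbar[A_N\text{ is not good}]\le\delta$.

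Let $A$ be good, with $s=|A|$, and let $A^{u,v}$ be the set of its points whose rank along $X^{(j)}$ lies in $(u,v]$. For large $N$, we can fix successive integer intervals $\mathcal I_0,\dots,\mathcal I_\nu\subset[3s/4,7s/8]$, depending only on $s$, with at least $as$ elements each and at distance at least $as$ from one another. Use $U$ to draw independent uniform points $t_l\in\mathcal I_l$. Consider the following statements.
\begin{itemize}
\item[(1)] For $1\le l\le\nu$, the cut of $A$ at rank $t_l$ and the cut of $A^{0,t_l}$ at rank $t_{l-1}$ are strong.
\item[(2)] All continuous variables are quiet in $A$ and in each $A^{0,t_l}$.
\item[(3)] The $\nu$ numbers $\Phi(A^{t_{l-1},t_l})$ are neither all positive nor all negative.
\end{itemize}
We can choose $\tau$ and then $c$ so that, for each statement, $\Pbar[A_N\text{ is good and the statement fails}]\le\delta$.

For (1), each of the $2\nu$ cuts has at least $as$ points on each side and involves at least $s/4$ points of $H_K$. Apply Technical Lemma~\ref{tl:strong} and Lemma~\ref{lem:transfer} under $P$.

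For (2) and (3), apply Lemma~\ref{lem:transfer} under $Q$. By Lemma~\ref{lem:shuffle}, in a cell where all continuous variables are fine, their orderings are independent and uniform. Given the set $A^{0,t_l}$, their restrictions to it are uniform, so \eqref{eq:lind} and Technical Lemma~\ref{tl:quiet} handle (2). Given the blocks $A^{t_{l-1},t_l}$, their restrictions to all the blocks are independent and uniform. The values of $\Phi$ on the blocks are then independent and symmetric, so (3) fails with probability at most $2^{1-\nu}$.

Call a pair $(u,v)\in\bigcup_l\mathcal I_{l-1}\times\mathcal I_l$ \emph{effective} if the cut of $A$ at $v$ and the cut of $A^{0,v}$ at $u$ are strong, all continuous variables are quiet in $A$ and in $A^{0,v}$, and
\[
|\Phi(A^{u,v})-\Phi(A)|>\zeta .
\]
Let $\rho(A)s^2$ be the number of effective pairs, and put $\rho(A)=0$ if $A$ is not good. If $A$ is good, (1)--(3) hold and $|\Phi(A)|>\zeta$, then one of the pairs $(t_{l-1},t_l)$ is effective. A given pair is drawn with probability at most $(as)^{-2}$. Hence
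\begin{equation}\label{eq:rho}
\P\big[|\Phi(A_N)|>\zeta\big]\le\P[\mathcal B_N]+a^{-2}\,\E[\rho(A_N)],
\end{equation}
where $\mathcal B_N$ is an event with $\Pbar[\mathcal B_N]\le4\delta$.

\paragraph{The tree reaches these blocks.} Let $B$ be a node with $s/2\le|B|\le s$ in which all continuous variables are quiet, and take a strong cut of $B$ along $X^{(j)}$. Consider the event that $X^{(j)}$ is drawn, its first candidate is this cut, and all other candidates along continuous variables have gain less than $\tau$. For large $N$, it has probability at least $p/s$, where $p=(c/2)^{dr}/d$. These events are disjoint for different strong cuts. On each of them, $B$ is split either by the given cut or along a discrete variable.

Let $\mathcal E_N$ be the event that $A=A_N$ is good and that the next two nodes on the branch of $I$ are $A^{0,v}$ and $A^{u,v}$, for an effective pair $(u,v)$. We claim that
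\begin{equation}\label{eq:steer}
ap^2\,\E[\rho(A_N)]\le\P[\mathcal E_N]+\P[\mathcal H_N(4K)] .
\end{equation}
Let $n_v$ be the number of effective pairs with second entry $v$. For each $v$ with $n_v\ge1$, consider the event above for the cut of $A$ at $v$. If $A$ is then split along a discrete variable, $I$ enters the larger child with probability at least $1/2$, and $\mathcal H_N(4K)$ occurs. Otherwise $A^{0,v}$ is a node. With probability at least $n_vp/s$, it is split either at some $u$ with $(u,v)$ effective or along a discrete variable. The block $A^{u,v}$ in the first case, and the larger child in the second, contains $I$ with probability at least $a$. In all cases, $\mathcal E_N\cup\mathcal H_N(4K)$ has conditional probability at least $an_vp/s$. Summing over the disjoint events indexed by $v$ gives \eqref{eq:steer}.

\paragraph{Such steps are rare.} Let $B_0\supset B_1\supset\cdots$ be the branch of $I$, kept constant once it reaches a leaf. Given the data and $B_0,\dots,B_t$, the index $I$ is uniform in $B_t$. Since gains are nonnegative, $\gamma_j(B_t)$ is a nonnegative supermartingale. So $Z_t=\exp(-\gamma_j(B_t))$ is a submartingale with values in $[0,1]$, and for bounded stopping times $T\le T'$,
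\begin{equation}\label{eq:sub}
\E[(Z_{T'}-Z_T)^2]\le\E[Z_{T'}^2]-\E[Z_T^2] .
\end{equation}
The same holds for $j'$.

Take $N_i=(2K)^iN_0$ for $0\le i\le L$, with $N_0$ large. Let $T_i$ be the time at which the branch reaches $A_{N_i}$, and let $T_i'=\min(T_i+2,T_{i-1})$ for $i\ge1$. Then
\[
T_L\le T_L'\le T_{L-1}\le\dots\le T_1\le T_1' .
\]
On $\mathcal E_{N_i}$, the node $B_{T_i+1}$ has at least $3N_i/(4K)>N_{i-1}$ points, so $T_i'=T_i+2$. Between the times $T_i$ and $T_i'$, one of $\gamma_j$ and $\gamma_{j'}$ changes by more than $\zeta/2$. By \eqref{eq:gam}, both are at most $K/a$ at these two times. Summing \eqref{eq:sub} over $i$ and over the two variables, we obtain
\[
\sum_{i=1}^L\P[\mathcal E_{N_i}]\le8e^{2K/a}\zeta^{-2}
\]
for every $n$. As $L$ and $N_0$ are arbitrarily large, $\liminf_N\liminf_n\P[\mathcal E_N]=0$. By \eqref{eq:rho}, \eqref{eq:steer} and Lemma~\ref{lem:halve}, the left side of \eqref{eq:goal} is at most $4\delta$. Let $\delta\to0$.
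\end{proof}

\subsection{Proofs of the theorems and corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\Pi_j=\Pi_j^\uparrow+\Pi_j^\downarrow$, where the first term collects the splits of nodes with more than $N$ observations. Let $E_N$ be the projection on vectors that are constant on the cells of $\cP_N$.

\paragraph{Signal.} We claim that
\begin{equation}\label{eq:bottom}
\|m-E_Nm\|^2\quad\text{is negligible.}
\end{equation}
Let $g$ be a function that is constant on the cells of a fixed grid. For $A\in\cP_N$, let $g_A$ be its value at a point that has the continuous coordinates of the first observation of $A$ and the most frequent discrete coordinates in $A$. By Proposition~\ref{prop:local}, $g(\bX_I)=g_{A_N}$ outside a negligible event. Since
\[
\E\|g-E_Ng\|^2\le\E\big[w_I(g(\bX_I)-g_{A_N})^2\big],
\]
the claim holds for $g$. Such functions are dense in $L^2$, and $E_N$ is an orthogonal projection, so \eqref{eq:bottom} follows.

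Thus $\|\Pi_j^\downarrow m\|^2$ is negligible. Also, $\sum_j\sig_j$ differs from the weighted empirical variance of $m$ by at most $\|m-E_Nm\|^2$. Hence it tends to $\V[m(\bX)]$.

By Lemma~\ref{lem:size}, for every $\alpha>0$, the event $|\cP_N|>\alpha n$ is negligible. By Technical Lemma~\ref{tl:small} and the uniform integrability of $\|\varepsilon\|^2$, the variable $\|\Pi_j^\uparrow\varepsilon\|^2$ is negligible. Setting $\Delta_j=\mdi_j-\sig_j$, which does not depend on $N$, we deduce that
\begin{equation}\label{eq:delta}
\Delta_j-\|\Pi_j^\downarrow Y\|^2\quad\text{is negligible.}
\end{equation}

\paragraph{Discrete variables.} Let $j\notin\cC$. Call a point atypical if its value of $X^{(j)}$ is not the most frequent one in its cell of $\cP_N$. Every split along $X^{(j)}$ inside such a cell has a child made only of atypical points. Let $Y^K$ be the output truncated to $[-K,K]$. By \eqref{eq:gain}, $G_{Y^K}$ is at most $4K^2$ times the weight of that child. Each point meets at most $D$ such splits, so
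\[
\E\|\Pi_j^\downarrow Y\|^2\le8K^2D\,\E[w_I\ind_{I\text{ atypical}}]+2\E[(Y-Y^K)^2] .
\]
Proposition~\ref{prop:local} and $K\to\infty$ show that $\|\Pi_j^\downarrow Y\|^2$ is negligible. By \eqref{eq:delta}, $\Delta_j=o(1)$.

\paragraph{Continuous variables.} Let $j,j'\in\cC$ be distinct. Given the data and the tree above $\cP_N$, the subtrees at the cells of $\cP_N$ are independent. The conditional mean of $\|\Pi_j^\downarrow Y\|^2-\|\Pi_{j'}^\downarrow Y\|^2$ is $W^{-1}\sum_{A\in\cP_N}|A|\Phi(A)$, whose $L^1$ norm is at most $\E|\Phi(A_N)|$. The conditional variance is at most
\[
\frac1{n^2}\sum_{A\in\cP_N}\Big(\sum_{i\in A}\xi_i\Big)^2\le N\cdot\frac{\max_i\xi_i}n\cdot\frac{\sum_i\xi_i}n ,
\]
which tends to zero in probability for fixed $N$. The deviation from the conditional mean is bounded by $2\|Y\|^2$, so it tends to zero in $L^1$. By \eqref{eq:delta} and Proposition~\ref{prop:sym}, $\liminf_n\E|\Delta_j-\Delta_{j'}|=0$ along our subsequence. Therefore $\Delta_j-\Delta_{j'}=o(1)$ along the whole sequence.

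Finally, $\sum_j\mdi_j+R_n$ is the weighted empirical variance of $Y$, which tends to $\V[m(\bX)]+\sigma^2$. Hence $\sum_j\Delta_j=\sigma^2-R_n+o(1)$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sobol}]
Let $g=\E[m(\bX)|\bX^{(J^c)}]$, so that $\|m-g\|^2\to\overline S(J)$.

\paragraph{First statement.} We have $\|\Pi_Jm\|\le\|m-g\|+\|\Pi_J^\uparrow g\|+\|m-E_Nm\|$. The squares of the last two terms are negligible, by Technical Lemma~\ref{tl:small} with Lemma~\ref{lem:size}, and by \eqref{eq:bottom}. This gives the upper bound. The lower bound follows from the upper bound for $J^c$, since $\sum_j\sig_j\to\V[m(\bX)]$.

\paragraph{Second statement.} The upper bound follows from Technical Lemma~\ref{tl:small} and the inequality $\|\Pi_JY\|\le\|m-g\|+\|\Pi_Jg\|+\|\Pi_J\varepsilon\|$.

For the lower bound, assume $\underline S_j>0$. Let $\psi$ be a nonzero centered step function of $X^{(j)}$, with total variation $v$. Fix $\eta>0$ and an integer $k$. Let $\tree'$ be obtained by stopping the tree at depth $k$, and also at each node $A$ in which no cut along $X^{(j)}$ has gain above $\eta w(A)$. Call the latter nodes \emph{flat}. Let $\Pi'_l$ be the projections attached to $\tree'$, and $E'$ the averaging over its leaves.

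At an inner node $A$ of $\tree'$, the variable $X^{(j)}$ is drawn with probability at least $1/d$, so the conditional expected gain is at least $\eta w(A)/d$. The gains sum to at most $W\|Y\|^2$. Hence the expected sum of the weights of the inner nodes is at most $dW\E[Y^2]/\eta$, and the leaves at depth $k$ carry on average a fraction at most $d\,\E[Y^2]/(\eta k)$ of the weight. For large $n$, the other leaves that are not flat contain at most $2^k\,\texttt{nodesize}$ points in all. By \eqref{eq:w}, they carry a vanishing fraction of the weight.

In a flat leaf, \eqref{eq:gain} gives $|\sum_{i\in A}w_i(Y_i-\bar Y_A)\ind_{X_i^{(j)}\le z}|\le\sqrt\eta\,w(A)$ for all $z$. Summing over the jumps of $\psi$ in flat leaves, and using the Cauchy--Schwarz inequality in the others, we get
\[
\limsup_n\E|\langle Y-E'Y,\psi\rangle|\le v\sqrt\eta+\|\psi\|_\infty\E[Y^2]\sqrt{d/(\eta k)} .
\]
With $\bar Y$ the weighted mean at the root,
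\[
\langle Y-\bar Y,\psi\rangle=\langle\Pi_j'Y,\psi\rangle+\sum_{l\ne j}\langle Y,\Pi_l'\psi\rangle+\langle Y-E'Y,\psi\rangle .
\]
The left side tends to $\E[Y\psi]$. The middle sum is $o(1)$ by Technical Lemma~\ref{tl:small}. The first term is at most $\mdi_j^{1/2}\|\psi\|$, which depends neither on $k$ nor on $\eta$. Let $k\to\infty$, then $\eta\to0$, and then let $\psi$ tend to $\E[Y|X^{(j)}]-\E[Y]$ in $L^2$. We find that $(\underline S_j-\mdi_j)_+\to0$ in probability, hence in $L^1$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:add} and~\ref{cor:shadow}]
In an additive model with independent inputs, $\underline S_j=\overline S_j=\V[m_j(X^{(j)})]$. So Corollary~\ref{cor:add} follows from Theorems~\ref{thm:main} and~\ref{thm:sobol}$(i)$. If $X^{(d)}$ is a pure noise variable, Technical Lemma~\ref{tl:small}$(ii)$ applies with $j=d$ and $f=m$. With Lemma~\ref{lem:size} and \eqref{eq:bottom}, it gives $\sig_d=o(1)$, and Theorem~\ref{thm:main} yields Corollary~\ref{cor:shadow}.
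\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:select}]
If $X^{(j)}$ is relevant and $X^{(j')}$ is not, Theorems~\ref{thm:main} and~\ref{thm:sobol}$(i)$ give $\mdi_j-\mdi_{j'}=\sig_j+o(1)$. Under $(a)$, this is at least $\underline S_j-o(1)$, which suffices. Under $(b)$, we show that $\sig_j$ is bounded away from zero in probability.

List the relevant variables as $j_1,\dots,j_h$, with $j_h=j$. By independence, $m$ is a function of these variables only, and $m-\E[m|\bX^{(\{j\}^c)}]$ is nonzero. Its integral over some box $\prod_l[0,b_l]$, with $b\in(0,1)^h$, is therefore nonzero. Equivalently,
\[
\E\Big[m(\bX)\big(\ind_{X^{(j)}\le b_h}-b_h\big)\prod_{l<h}\ind_{X^{(j_l)}\le b_l}\Big]\ne0 .
\]
Call a tree \emph{guided} if, for each $l\le h$, the $l$th split of its leftmost branch is along $X^{(j_l)}$ and sends to the left a fraction of the distinct observations of the node that is within $\beta$ of $b_l$. The law of large numbers holds uniformly over boxes, with or without the factors $w_i$ and $m(\bX_i)$, by bracketing between finitely many boxes. Hence there are $\beta,c_0>0$ such that, with probability tending to one, every guided tree has noiseless MDI at least $c_0$ for $X^{(j)}$. We take $\beta$ small enough that the children of these $h$ splits contain at least $an$ points, for some $a>0$.

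Consider an auxiliary procedure on the same weighted sample. At step $l$, it draws $r$ cuts along $X^{(j_l)}$, uniformly without replacement among those allowed in a guided tree. It uses the best one, with the usual tie rule, and moves to the left child. Given its random numbers and the relevant inputs, it can visit at most $hr^h$ sets, each with $r$ candidates.

Fix $\delta>0$. We apply Technical Lemma~\ref{tl:strong}, with $N=n$, to each of these candidates. We apply Technical Lemma~\ref{tl:quiet} to each of these sets and each pure noise variable, whose ordering is uniform given the outputs and the other inputs. For suitable constants, their hypotheses hold with probability close to one, because $\P[\bX\in H_K]\to1$, $\sum_i\xi_i/n$ is bounded in probability, and $\max_i\xi_i/n\to0$. So there are $\tau,c>0$ such that, for large $n$, the following \emph{success} event has probability at least $1-\delta$: all candidates of the auxiliary procedure are strong, all pure noise variables are quiet in the sets it splits, and every guided tree has noiseless MDI at least $c_0$ for $X^{(j)}$.

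At step $l$, the true tree draws $X^{(j_l)}$ together with $\texttt{mtry}-1$ pure noise variables with probability at least $2^{-d}$. Its candidates along $X^{(j_l)}$ all lie in the allowed range with probability at least $\beta^r$, and they then have the auxiliary law. In a set where the noise variables are quiet, all their candidates have gain below $\tau$ with probability at least $(c/2)^{dr}$. Thus, given the weighted sample, the true tree follows each successful run with at least $p$ times its auxiliary probability, where $p=(2^{-d}\beta^r(c/2)^{dr})^h$.

Now average over the resampling. By Markov's inequality, with probability at least $1-2\delta$ over the original sample, each tree has conditional probability at least $p/2$ of giving $X^{(j)}$ a noiseless MDI at least $c_0$. The trees are conditionally independent and $M_n\to\infty$. Hence the forest satisfies $\liminf_n\P[\sig_j\ge pc_0/4]\ge1-2\delta$. Since $\delta$ is arbitrary, the theorem follows.
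\end{proof}

\subsection{Proofs of the technical lemmas}

\begin{proof}[Proof of Technical Lemma~\ref{tl:small}]
We count partitions, in the spirit of \citet{LN96}. Given the inputs, a tree with $\ell$ splits is determined by its \emph{description}: its shape, its split variables and the sizes of its leaves. For $\alpha<1$, the number of descriptions with $\ell\le\alpha n$ is at most
\[
\sum_{\ell\le\alpha n}(4d)^\ell\binom n\ell\le(4de/\alpha)^{\alpha n}.
\]
Suppose that each description is given a random variable $Z$ with $\E[e^{bZ}]\le2^{\alpha n+1}$, where $b>0$ depends neither on $\alpha$ nor on $n$. Jensen's inequality then gives
\begin{equation}\label{eq:max}
\limsup_n\frac1n\,\E[\max Z]\le\frac\alpha b\log\frac{8de}\alpha ,
\end{equation}
which tends to zero with $\alpha$.

$(i)$ Truncate $\varepsilon_i$ at level $K$, center it given $\bX_i$, and replace it by zero if $w_i>K$. Call the result $\varepsilon_i'$. By \eqref{eq:w}, $\E\|\varepsilon-\varepsilon'\|^2\to0$ as $K\to\infty$, uniformly in $n$. For any tree,
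\[
W\|\Pi_j\varepsilon'\|^2\le Z:=\sum_{\text{leaves }A}\frac1{|A|}\Big(\sum_{i\in A}w_i\varepsilon'_i\Big)^2 .
\]
Given the inputs, the terms are independent. By the inequality of \citet{Ho63}, each term $z$ satisfies $\E[e^{bz}]\le2$ for some $b=b(K)>0$. Apply \eqref{eq:max}.

$(ii)$ By density, we may assume that $f$ is bounded. Let $G^0$ denote \eqref{eq:gain} with all weights equal to one. The vector $w(f-\bar f_A)$ sums to zero on $A$, and $w_i\ge1$. Therefore
\[
G_f\le G^0_{w(f-\bar f_A)}\le2G^0_{wf}+2\|f\|_\infty^2G^0_w .
\]
For any vector $u$, the sum of $G^0_u$ over the splits of a tree is at most $\sum_iu_i^2$. By \eqref{eq:w}, we may thus truncate $wf$ and $w$. It remains to treat $Z=\sum G^0_u$, where the sum is over the splits along $X^{(j)}$ and $u$ is a bounded vector determined by the other inputs.

Break ties in each input by independent auxiliary variables. Every description then defines successive partitions, by sorting each node and sending the prescribed number of points to the left. Every tree arises in this way. Condition on the other inputs and their tie-breaking variables, and reveal the splits one at a time. The orderings of the current cells by $X^{(j)}$ stay independent and uniform. So the smaller child of each split along $X^{(j)}$ is, given the past, a uniform subset of prescribed size. Hoeffding's inequality, which also holds for sampling without replacement \citep{Ho63}, gives $\E[e^{bG_u^0}|\text{past}]\le2$ for some $b>0$ depending only on the bound on $u$. Apply \eqref{eq:max}.
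\end{proof}

\begin{proof}[Proof of Technical Lemma~\ref{tl:strong}]
Write $\mathcal Q(V;t)=\sup_x\P[x\le V\le x+t]$. The Kolmogorov--Rogozin inequality \citep[Chapter~III]{Pe75} states that, for independent $V_i$ and $0<t_0\le t$,
\[
\mathcal Q\Big(\sum_iV_i;t\Big)\le\frac{Ct}{t_0}\Big(\sum_i\big(1-\mathcal Q(V_i;t_0)\big)\Big)^{-1/2},
\]
with an absolute constant $C$. Here $\bar Y_{A_L}-\bar Y_{A_R}=\sum_{i\in A}c_iY_i$, with $|c_i|\ge1/(KN)$. For $t_0=1/(K^2N)$, each point in $H_K$ has $\mathcal Q(c_iY_i;t_0)\le1-1/K$. By \eqref{eq:gain}, $G_Y<\tau$ forces $|\sum c_iY_i|\le\sqrt{2\tau/(aN)}$. Take $t=t_0+2\sqrt{2\tau/(aN)}$.
\end{proof}

\begin{proof}[Proof of Technical Lemma~\ref{tl:quiet}]
Suppose that there are counterexamples along a sequence $c\to0$. Then $s\to\infty$ and $\max e_i^2/s\to0$. Passing to a subsequence, we may assume $\sum e_i^2/s\to v^2$. For every $t$, the quantity $(1/t+1/(s-t))Z_t^2$ has mean $\sum e_i^2/(s-1)$. If $v=0$, the proportion of suitable indices tends to one in probability, a contradiction.

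If $v>0$, we use the invariance principle for sampling without replacement \citep[Theorem~24.1]{Bi68}: when numbers have sum zero, sum of squares tending to one and largest modulus tending to zero, their partial sum process in random order converges in law to a Brownian bridge $\mathbb B$. Thus $(s^{-1/2}Z_{\lfloor xs\rfloor})_{x\in[0,1]}$ converges in law to $v\mathbb B$. By Skorokhod's representation, we may assume almost sure uniform convergence. The bridge almost surely has a zero in $(0,1)$, so the open set
\[
\{x\in(0,1):v^2\mathbb B(x)^2<\tau x(1-x)\}
\]
has positive measure. By Fatou's lemma, the proportion of suitable indices has an almost surely positive lower limit. It therefore exceeds $c$ with probability tending to one, again a contradiction.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem[Agarwal et~al.(2023)]{Ag23}
A.~Agarwal, A.~M. Kenney, Y.~S. Tan, T.~M. Tang and B.~Yu. Integrating random forests and generalized linear models for improved accuracy and interpretability. arXiv:2307.01932, 2023.

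\bibitem[B\'enard et~al.(2022)]{Be22}
C.~B\'enard, S.~Da~Veiga and E.~Scornet. Mean decrease accuracy for random forests: inconsistency, and a practical solution via the Sobol-MDA. \emph{Biometrika}, 109:881--900, 2022.

\bibitem[Billingsley(1968)]{Bi68}
P.~Billingsley. \emph{Convergence of Probability Measures}. Wiley, 1968.

\bibitem[Breiman(2001)]{Br01}
L.~Breiman. Random forests. \emph{Machine Learning}, 45:5--32, 2001.

\bibitem[Breiman et~al.(1984)]{BFOS}
L.~Breiman, J.~Friedman, R.~Olshen and C.~Stone. \emph{Classification and Regression Trees}. Wadsworth, 1984.

\bibitem[Durst et~al.(2026)]{Du26}
A.~Durst, B.~Fr\"ohlich and M.~Behr. When independent noise outranks correlated signal: max-selection bias in random forests. arXiv:2612.38959, 2026.

\bibitem[Geurts et~al.(2006)]{Ge06}
P.~Geurts, D.~Ernst and L.~Wehenkel. Extremely randomized trees. \emph{Machine Learning}, 63:3--42, 2006.

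\bibitem[Hoeffding(1963)]{Ho63}
W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem[Ishwaran(2015)]{Is15}
H.~Ishwaran. The effect of splitting on random forests. \emph{Machine Learning}, 99:75--118, 2015.

\bibitem[Klusowski and Tian(2021)]{KT21}
J.~M. Klusowski and P.~M. Tian. Nonparametric variable screening with optimal decision stumps. In \emph{AISTATS}, 2021. arXiv:2011.02683.

\bibitem[Klusowski and Tian(2024)]{KT24}
J.~M. Klusowski and P.~M. Tian. Large scale prediction with decision trees. \emph{Journal of the American Statistical Association}, 119:525--537, 2024.

\bibitem[Li and Melikechi(2026)]{LM26}
J.~Li and O.~Melikechi. Just add noise: debiasing tree-based variable importance in mixed data. arXiv:2609.14083, 2026.

\bibitem[Li et~al.(2019)]{Li19}
X.~Li, Y.~Wang, S.~Basu, K.~Kumbier and B.~Yu. A debiased MDI feature importance measure for random forests. In \emph{NeurIPS}, 2019.

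\bibitem[Louppe et~al.(2013)]{Lo13}
G.~Louppe, L.~Wehenkel, A.~Sutera and P.~Geurts. Understanding variable importances in forests of randomized trees. In \emph{NeurIPS}, 2013.

\bibitem[Lugosi and Nobel(1996)]{LN96}
G.~Lugosi and A.~Nobel. Consistency of data-driven histogram methods for density estimation and classification. \emph{Annals of Statistics}, 24:687--706, 1996.

\bibitem[Nembrini et~al.(2018)]{Ne18}
S.~Nembrini, I.~R. K\"onig and M.~N. Wright. The revival of the Gini importance? \emph{Bioinformatics}, 34:3711--3718, 2018.

\bibitem[Owen(2014)]{Ow14}
A.~B. Owen. Sobol' indices and Shapley value. \emph{SIAM/ASA Journal on Uncertainty Quantification}, 2:245--251, 2014.

\bibitem[Petrov(1975)]{Pe75}
V.~V. Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.

\bibitem[Sandri and Zuccolotto(2008)]{SZ08}
M.~Sandri and P.~Zuccolotto. A bias correction algorithm for the Gini variable importance measure in classification trees. \emph{Journal of Computational and Graphical Statistics}, 17:611--628, 2008.

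\bibitem[Scornet(2023)]{Sc23}
E.~Scornet. Trees, forests, and impurity-based variable importance in regression. \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 59:21--52, 2023. arXiv:2001.04295.

\bibitem[Soonaye et~al.(2026)]{So26}
F.~Soonaye, R.~Pinot and E.~Scornet. Noise features as a regularization mechanism in random forests: a population analysis of tree complexity and MDI. arXiv:2612.13104, 2026.

\bibitem[Strobl et~al.(2007)]{St07}
C.~Strobl, A.-L. Boulesteix, A.~Zeileis and T.~Hothorn. Bias in random forest variable importance measures: illustrations, sources and a solution. \emph{BMC Bioinformatics}, 8:25, 2007.

\bibitem[Sutera et~al.(2021)]{Su21}
A.~Sutera, G.~Louppe, V.~A. Huynh-Thu, L.~Wehenkel and P.~Geurts. From global to local MDI variable importances for random forests and when they are Shapley values. In \emph{NeurIPS}, 2021.

\end{thebibliography}

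\end{document}
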